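\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\hgt}{ht}

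\title{Opers with prescribed monodromy and ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a converse to the Pl\"ucker formulas for every complex simple group $G$. Given a curve of genus $g\geq 2$ and a flat $G$-bundle on it, we show that the bundle has an oper structure whose apparent singularities have any prescribed types, under two conditions. The types must add up to the topological class of the bundle, and their total size must be at least $cg$ times the size of the largest one, where $c$ depends only on $G$. Neither the curve nor the monodromy is assumed general, and the linear growth in $g$ is optimal. The proof rests on a splitting theorem, by which singular points of an oper can be broken up according to the tensor product rule of the Langlands dual group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

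This paper concerns the existence of horizontal curves in flag bundles, or opers, when the complex structure of the source, the monodromy and the types of all ramification points are fixed in advance.

\subsection{Linear series and their ramification}
Let $C$ be a smooth connected complex projective curve of genus $g$. A nondegenerate map $C\to\PP^{m-1}$ of degree $e$ has finitely many ramification points. By the Pl\"ucker formula their weights add up to $me+m(m-1)(g-1)$, which is divisible by $m$. One may ask for a converse: given a list of ramification sequences whose total weight is divisible by $m$, is there a map from $C$ with exactly this ramification, at some unassigned points?

The question is a nonlinear one. Imposing ramification at a few points is easy, but here no further ramification is permitted, so the number of conditions grows with the degree. For $m=2$ one is asking for a meromorphic function on a given Riemann surface with given ramification indices. If the function is allowed to have M\"obius monodromy, one is asking for a branched projective structure.

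\subsection{Horizontal curves and opers}
The osculating flags of a projective curve form a curve in a flag variety, and in this form the question makes sense for any group. Let $G$ be a complex simple group of adjoint type and rank $r$, with Borel subgroup $B$ and simple roots $\alpha_1,\ldots,\alpha_r$. The tangent bundle of $G/B$ contains the \emph{horizontal distribution}, a direct sum of $r$ line bundles with fibres $\fg_{-\alpha_i}$. We write $\Lambda$ for the coweight lattice, $Q\subseteq\Lambda$ for the coroot lattice and $\rho$ for half the sum of the positive coroots.

\begin{definition}
Let $E$ be a flat $G$-bundle on $C$. An \emph{oper structure} on $E$ is a holomorphic section $F$ of $E/B$ whose covariant derivative is horizontal and has nonzero components
\[
u_i\in H^0(C,K\otimes L_i),\qquad i=1,\ldots,r.
\]
Here $K$ is the canonical bundle and $L_i$ is the pullback of the $i$-th summand of the horizontal distribution. The \emph{type} of $F$ at $x\in C$ is the dominant coweight $\lambda_x$ with $\langle\alpha_i,\lambda_x\rangle=\ord_x u_i$. We call $x$ \emph{singular} if $\lambda_x\neq0$. The \emph{size} of a dominant coweight, and of an oper structure, is
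\[
|\lambda|=\sum_i\langle\alpha_i,\lambda\rangle,\qquad |F|=\sum_x|\lambda_x|.
\]
\end{definition}

The singular points are the apparent singularities of the corresponding differential equation. Define $\deg F\in\Lambda$ by $\langle\alpha_i,\deg F\rangle=\deg L_i$. Counting the zeros of the $u_i$ gives the Pl\"ucker formula for $G$ (compare \cite{Giv89,Pos91}):
\begin{equation}\label{eq:plucker}
\sum_{x\in C}\lambda_x=(2g-2)\rho+\deg F.
\end{equation}
The class of $\deg F$ in $\Lambda/Q=\pi_1(G)$ does not depend on the section $F$. It is the topological type of $E$, and we denote it by $\tau(E)$. Since $2\rho\in Q$, the types of any oper structure add up to $\tau(E)$.

For $G=\PGL_m$, oper structures can be written down by differentiating a section of a vector bundle. For a general simple group there is no such linear description, and producing a single oper structure is already a nontrivial matter \cite{Ari16}.

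\subsection{Results}
From now on $g\geq2$. For a list $\boldsymbol\lambda=(\lambda_1,\ldots,\lambda_n)$ of nonzero dominant coweights, let $\Op_{\boldsymbol\lambda}(E)$ be the space of tuples $(F,x_1,\ldots,x_n)$, where the $x_a\in C$ are distinct and $F$ is an oper structure on $E$ of type $\lambda_a$ at $x_a$ with no other singular points. It is a scheme of finite type. Our main theorem says that once the ramification is sufficiently spread out, the topological type is the only obstruction.

\begin{theorem}\label{thm:main}
There is a constant $c$, depending only on $G$, with the following property. Let $C$ be any curve of genus $g\geq2$, let $E$ be any flat $G$-bundle on $C$, and let $\lambda_1,\ldots,\lambda_n$, $n\geq1$, be nonzero dominant coweights with
\begin{equation}\label{eq:spread}
\sum_{a=1}^n|\lambda_a|\;\geq\;c\,g\,\max_a|\lambda_a|.
\end{equation}
Then $\Op_{\boldsymbol\lambda}(E)$ is nonempty if and only if $\sum_a\lambda_a=\tau(E)$ in $\Lambda/Q$.
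\end{theorem}

For $G_2$, $F_4$ and $E_8$ the congruence is vacuous. When all the types are equal, the threshold does not depend on the type.

\begin{corollary}\label{cor:equal}
Let $\lambda$ be a nonzero dominant coweight and let $n\geq cg$ with $n\lambda\in Q$. Then every curve of genus $g$ has a horizontal map to $G/B$ with exactly $n$ singular points, all of type $\lambda$.
\end{corollary}

The order of growth in $g$ cannot be improved. For the trivial bundle, $\deg F$ is a nonnegative combination of simple coroots, so for fixed $\lambda$ formula \eqref{eq:plucker} bounds $n$ below by a positive multiple of $g-1$. Some restriction on the largest type is also necessary, because a ramification index of a map to $\PP^1$ cannot exceed its degree.

Theorem \ref{thm:main} combines two results. Put
\[
D=(g-1)\dim G.
\]
An oper structure $F$ with $k$ singular points, of types $\boldsymbol\mu=(\mu_1,\ldots,\mu_k)$, is called \emph{flexible} if the dimension of $\Op_{\boldsymbol\mu}(E)$ at $F$ is at most the expected value $k-D$. Let $V_\lambda$ be the irreducible representation of the Langlands dual group $\check G$ with highest weight $\lambda$.

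\begin{theorem}[Splitting]\label{thm:split}
Let $F$ be a flexible oper structure on $E$ with singular points of types $\mu_1,\ldots,\mu_k$. Suppose that $\{1,\ldots,n\}=I_1\sqcup\cdots\sqcup I_k$ and that $V_{\mu_b}$ occurs in $\bigotimes_{a\in I_b}V_{\lambda_a}$ for every $b$. Then $\Op_{\boldsymbol\lambda}(E)$ is nonempty.
\end{theorem}

Splitting preserves the class of a singular point in $\Lambda/Q$, so we need a starting point at which these classes are under control. Fix a point $y\in C$. We call an oper structure \emph{even} if its type at every point other than $y$ lies in $Q$.

\begin{theorem}\label{thm:even}
There is a constant $c_1$, depending only on $G$, such that every flat $G$-bundle on $C$ has a flexible even oper structure of size at most $c_1g$.
\end{theorem}

\subsection{Earlier work and open questions}
Table \ref{tab:known} compares Theorem \ref{thm:main} with the closest earlier results.

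\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l|l}
 & group & curve & monodromy & singular points\\ \hline
\cite{FFR94,Fre05,Ryb20} & any & $\PP^1$ & trivial & types and positions\\
\cite{MV04} & $\PGL_2$ & general & trivial & all indices $3$\\
\cite{AP05} & $\PGL_2$ & any & trivial & all indices odd\\
\cite{LF21} & $\PGL_2$ & not prescribed & any & types prescribed\\
\cite{BKS18} & classical & any & any & not prescribed\\
\cite{Ari16} & any & any & irreducible & not prescribed\\
Theorem \ref{thm:main} & any & any, $g\geq2$ & any & types satisfying \eqref{eq:spread}
\end{tabular}
\medskip
\caption{Existence results for oper structures.}\label{tab:known}
\end{table}

\begin{itemize}
\item In \emph{genus zero} the problem is solved by the Gaudin model, through the work of Feigin--Frenkel--Reshetikhin, Frenkel and Rybnikov. These rational opers are our local models.
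\item For \emph{branched projective structures}, Gallo--Kapovich--Marden \cite{GKM00} and Le Fils \cite{LF21} determine which holonomies and branch data occur when the complex structure is free to vary.
\item On a \emph{fixed curve}, oper structures with unspecified singularities were constructed by Beraldo--Kazhdan--Schlank for classical groups, and by Arinkin for irreducible connections and all groups. Spaces of opers with apparent singularities have recently been studied in rank two by Dinh--Figiel--Teschner \cite{DFT26} and in type $A$ by Dimakis--Dinh--Xu \cite{DDX26}.
\end{itemize}
We do not know of an earlier result that prescribes the types for an arbitrary simple group and an arbitrary flat bundle.

Several of our arguments adapt known methods. Section \ref{sec:flex} removes obstructions by adding a bubble, as in the smoothing of combs \cite{KMM92,GHS03}. Section \ref{sec:even} solves period conditions by counting homogeneous equations, as in \cite{AP05}, and passes from general to special connections as in \cite{Ari16}. The dimension count in Section \ref{sec:split} follows the pattern of regeneration for limit linear series \cite{EH86}.

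We do not determine the best constant $c$, and we do not treat genus one. We also do not know whether \eqref{eq:spread} can be weakened to the two separate conditions $n\geq cg$ and $\sum_a|\lambda_a|\geq c\max_a|\lambda_a|$.

\section{Background}

\subsection{Oper structures in coordinates}
Let $d$ be the number of positive roots, so that $\dim G=r+2d$. Let $h$ be the Coxeter number, $q=|\Lambda/Q|$, and $\omega_1,\ldots,\omega_r$ the fundamental coweights. We write $w_0$ for the longest element of the Weyl group and $\lambda^*=-w_0\lambda$. All constants implied by the notation $O(\cdot)$ depend only on $G$.

Let $\fg=\bigoplus_{|k|<h}\fg_k$ be the grading by eigenvalues of $\ad\rho$. Choose generators $f_i$ of $\fg_{-\alpha_i}$. A combination of the $f_i$ with all coefficients nonzero lies in a principal $\mathfrak{sl}_2$ containing $\rho$, and therefore maps $\fg_{-k}$ onto $\fg_{-k-1}$ for all $k\geq0$. This applies in particular to $f=\sum f_i$.

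Let $U^+$ and $U$ be the unipotent radicals of $B$ and of the opposite Borel subgroup, and let $\fu$ be the Lie algebra of $U$. Near any point of $C$ we can choose a coordinate $z$ and a flat trivialization of $E$ in which a given section of $E/B$ is $F=\gamma(z)B$ with $\gamma(z)\in U$. Then $F$ is horizontal exactly when
\begin{equation}\label{eq:weier}
\gamma^{-1}\gamma'=\sum_i u_i(z)f_i.
\end{equation}
Locally, the functions $u_i$ and one value of $\gamma$ can thus be chosen freely.

\begin{example}
For $G=\mathrm{SO}_{2m+1}$ and $E$ trivial, an oper structure is a nondegenerate curve in $\PP^{2m}$ whose osculating $(m-1)$-planes lie on a fixed smooth quadric. These are the isotropic curves of Calabi's construction of minimal surfaces in $S^{2m}$ \cite{Cal67}. At a point of type $\sum l_i\omega_i$, the successive gaps in the vanishing sequence are $l_1+1,\ldots,l_m+1,l_m+1,\ldots,l_1+1$. The congruence in Theorem \ref{thm:main} says that the sum of $\sum_i il_i$ over all points is even.
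\end{example}

We use the following description of the moduli of flat bundles.

\begin{theorem}[{\cite[\S\S2.1, 2.11]{BD}, see also \cite[\S5]{Ari16}}]\label{thm:locsys}
Let $H$ be a connected semisimple group and $g\geq2$. The stack of flat $H$-bundles on $C$ has exactly one irreducible component for each topological type, and each component has dimension $(2g-2)\dim H$.
\end{theorem}

By the Riemann--Hilbert correspondence, $\Hom(\pi_1(C),G)$ has dimension $2D+\dim G$ at every point.

\subsection{Canonical forms and apparent singularities}
Complete $f$ and $2\rho$ to an $\mathfrak{sl}_2$-triple $(e,2\rho,f)$, and choose a basis $p_1,\ldots,p_r$ of $\ker(\ad e)$ with $p_j\in\fg_{d_j}$. The exponents $d_j$ satisfy $\sum d_j=d$. Away from its singular points, an oper structure has a unique frame compatible with $F$ in which the connection takes the \emph{canonical form}
\begin{equation}\label{eq:can}
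\partial_z+f+\sum_j v_j(z)p_j
\end{equation}
(see \cite{DS85} and \cite[\S3]{BD05}). In a flat trivialization this frame is a solution of $\Phi^{-1}\Phi'=f+\sum v_jp_j$, and $F=\Phi B$. We fix a projective structure on $C$ and take $z$ from its atlas. Then $v_j$ transforms as a section of $K^{d_j+1}$. On any open subset of $C$, sections $v$ of $\bigoplus_jK^{d_j+1}$ correspond to flat bundles with a nonsingular oper structure, and these objects have no automorphisms.

We say that a meromorphic $v$ has an \emph{apparent singularity of type $\lambda$} at $x$ if near $x$ it is the canonical form of an oper structure of type $\lambda$ at $x$.

\begin{theorem}[{\cite[\S2.9]{FG06}, \cite[\S2.3 and Theorem 1]{FFR10}}]\label{thm:local}
Let $\lambda$ be a dominant coweight and write $v_j=\sum_sv_{j,s}z^s$.
\begin{enumerate}
\item The singularity of $v$ at $0$ is apparent of type $\lambda$ if and only if each $v_j$ has a pole of order at most $d_j+1$, the coefficient $v_{j,-d_j-1}$ equals a certain constant $\kappa_j(\lambda)$, and the remaining coefficients satisfy $d$ polynomial equations depending on $\lambda$. These equations are homogeneous when $v_{j,s}$ is given weight $d_j+1+s$.
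\item If $v_{j,s}=0$ for all $s\geq0$, the equations have finitely many solutions.
\end{enumerate}
\end{theorem}

Up to a fixed translation, $\kappa(\lambda)$ is the image of $-\lambda-\rho$ in the adjoint quotient of $\fg$. Hence $\kappa$ is injective on dominant coweights and has discrete image. By (2) and the graded Nakayama lemma, the equations have finitely many solutions for \emph{any} fixed values of the coefficients $v_{j,s}$ with $s\geq0$.

The last result we need is the existence of opers in genus zero. It follows by taking a joint eigenvalue of the Gaudin algebra.

\begin{theorem}[{\cite[Theorem 2.7]{Fre05}}]\label{thm:gaudin}
Suppose that $V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_l}\otimes V_\nu$ has a nonzero invariant vector, and let $w_1,\ldots,w_l\in\CC$ be distinct. Then the trivial bundle on $\PP^1$ has an oper structure of type $\lambda_a$ at $w_a$ and $\nu$ at $\infty$, with no other singular points.
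\end{theorem}

\section{Flexible oper structures}\label{sec:flex}

In this section we show that any oper structure can be made flexible by adding singular points whose types lie in $Q$.

\begin{proposition}\label{prop:flex}
Let $(E_t)$ be a holomorphic family of flat $G$-bundles on $C$ over a complex space $S$, and let $F$ be an even oper structure on one member $E_0$. Then for all $t$ near $0$ the bundle $E_t$ has a flexible even oper structure of size $O(g+|F|)$.
\end{proposition}

Choose a point $p\neq y$ at which $F$ is nonsingular, and a small disc $\Delta$ around it with coordinate $z$ vanishing at $p$. The closure of $\Delta$ should contain neither $y$ nor a singular point. Choose a flat trivialization of the family over $\Delta$ in which $F=\gamma_0B$ with $\gamma_0\colon\Delta\to U$. We will deform $F$ so that on $\Delta$ the function $u_i$ acquires a factor $(s_i/z^N)^q$, where $s_i$ is a monic polynomial of degree $N$ close to $z^N$.

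\begin{example}
Let $G=\PGL_2$, so $q=2$, and let $F$ be the function $z$. For $N\geq2$ the form $(1+tz^{-N})^2dz$ has no residue. Its primitive has $N$ ramification points of index $3$ and a pole of order $2N-1$. It tends to $z$ away from the origin as $t\to0$.
\end{example}

\subsection{First order deformations}
Let $\cT=(\fg/\fb)_F$ be the pullback of the vertical tangent bundle of $E_0/B$. It is filtered by the subbundles $\cT_k=(\fg_{\geq-k}/\fb)_F$, with $\cT_1=\bigoplus L_i$. The flat connection on the adjoint bundle induces a first order differential operator
\[
\nabla\colon\cT\longrightarrow K\otimes\cT/\cT_1,
\]
whose kernel is the sheaf of horizontal first order deformations of $F$. All sheaves in this section are taken in the classical topology. In a chart where $F=\gamma_0B$, write a deformation as $(1+\varepsilon\eta)\gamma_0$ with $\eta(z)\in\fu$. The variation of $\gamma^{-1}\gamma'$ is then $\Ad(\gamma_0)^{-1}\eta'$. Hence $\nabla$ is a surjective map of sheaves, and its kernel is described by
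\begin{equation}\label{eq:lin}
\eta'=\sum_i\delta u_i\,\Ad(\gamma_0)f_i,
\end{equation}
where the variations $\delta u_i$ are arbitrary.

For $N\geq0$, let $\Theta_N$ be the sheaf of sections $\xi$ of $\cT$, with a pole allowed at $p$, that satisfy the following conditions: $\nabla\xi=0$, each $\delta u_i/u_i$ is holomorphic away from $p$, and each $\delta u_i/u_i$ has a pole of order at most $N$ at $p$ in our fixed chart.

\begin{lemma}\label{lem:res}
For $N\geq h$ the linear map
\[
\bigl(z^{-N}\CC[[z]]/\CC[[z]]\bigr)^r\longrightarrow\fu,\qquad(\varphi_i)\longmapsto\Res_{z=0}\sum_i\varphi_iu_i\Ad(\gamma_0)f_i\,dz
\]
is surjective. Consequently $\Theta_N/\Theta_0$ has length $rN-d$.
\end{lemma}

\begin{proof}
Let $\ell$ be a linear form on $\fu$ that vanishes on the image. The $u_i$ are units at $p$, so $\ell(\Ad(\gamma_0)X)$ vanishes to order at least $N$ for every holomorphic $X$ with values in $\fg_{-1}$. We have
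\[
\bigl(\Ad(\gamma_0)X\bigr)'=\Ad(\gamma_0)\Bigl(X'+\Bigl[\sum u_if_i,X\Bigr]\Bigr),
\]
and $\ad(\sum u_if_i)$ maps $\fg_{-k}$ onto $\fg_{-k-1}$. By induction, $\ell(\Ad(\gamma_0)X)$ vanishes to order at least $N-k+1$ when $X$ takes values in $\fg_{-k}$. Since $k<h\leq N$, evaluation at $p$ gives $\ell=0$. By \eqref{eq:lin}, the quotient $\Theta_N/\Theta_0$ is the kernel of the map in the statement.
\end{proof}

\begin{lemma}\label{lem:van}
Put $N_0=2gh+h^2|F|$. For $N\geq N_0$ we have
\[
H^1(C,\Theta_N)=0,\qquad\dim H^0(C,\Theta_N)=rN-d-D.
\]
\end{lemma}

\begin{proof}
Let $Z=\sum_i\operatorname{div}(u_i)$, an effective divisor of degree $|F|$. The operator $\nabla$ maps $\cT_k$ into $K\otimes\cT_{k+1}/\cT_1$. For $k\geq1$ it induces the $\mathcal O$-linear map $\ad u\colon\gr_k\cT\to K\otimes\gr_{k+1}\cT$, where $u=\sum u_if_i$. Multiplying the root space of $-\sum m_i\alpha_i$ by $\prod u_i^{m_i}$ defines maps
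\[
\phi_k\colon K^{-k}\otimes\fg_{-k}\longrightarrow\gr_k\cT,\qquad\ad u\circ\phi_k=\phi_{k+1}\circ\ad f.
\]
The image of $\phi_k$ contains $\gr_k\cT(-hZ)$. Since $\ad f$ is surjective, the image of $\ad u$ contains $K\otimes\gr_{k+1}\cT(-hZ)$.

Filter $\Theta_N$ by its intersections with the $\cT_k$. We claim that the $k$-th graded piece contains the image under $\phi_k$ of
\[
\mathcal K_k=K^{-k}\bigl((N-h)p-h^2Z\bigr)\otimes\ker\bigl(\ad f|_{\fg_{-k}}\bigr).
\]
Lift the image of a local section of $\mathcal K_k$ to a section $\xi$ of $\cT_k((N-h)p-h^2Z)$. Then $\nabla\xi$ takes values in $K\otimes\cT_k/\cT_1$. If $k\geq2$, subtract from $\xi$ a section of $\cT_{k-1}$ so that $\nabla\xi$ takes values in $K\otimes\cT_{k-1}/\cT_1$, and continue in this way. Each step differentiates once and inverts $\ad u$ once. It therefore raises the pole order at $p$ by at most one and lowers the order of vanishing by at most $(h+1)Z$. After at most $h-2$ steps we have $\nabla\xi=0$, and $\xi$ is a section of $\cT_k((N-1)p-2Z)$. Since $\delta u_i$ is given by a first order operator applied to $\xi$, this section lies in $\Theta_N$. This proves the claim.

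The $k$-th graded piece also lies in the kernel of $\ad u$, so it agrees with $\mathcal K_k$ outside a finite set. The sheaf $\mathcal K_k$ is a sum of line bundles of degree greater than $2g-2$. Hence the graded pieces, and so $\Theta_N$ itself, have no cohomology in positive degrees.

It remains to compute the Euler characteristic. Since $\deg\cT_1=|F|-r(2g-2)$, Riemann--Roch gives
\[
\chi(\ker\nabla)=\chi(\cT)-\chi(K\otimes\cT/\cT_1)=\chi(\cT_1)-(2g-2)(d-r)=|F|-D.
\]
By \eqref{eq:lin}, the subsheaf $\Theta_0\subseteq\ker\nabla$ has colength $|F|$. Thus $\chi(\Theta_0)=-D$, and Lemma \ref{lem:res} gives the result.
\end{proof}

\subsection{Adding a bubble}
\begin{proof}[Proof of Proposition \ref{prop:flex}]
Put $N=N_0+1$ and $M=qN-1$. Modify the flag bundle $E_t/B$ at $p$ by gluing in $\Delta\times G/B$ along the map $z^{M\rho}$, and call the result $X_t$. A section $\gamma B$ over $\Delta\smallsetminus p$ becomes $\tilde\gamma B$ in $X_t$, where $\tilde\gamma=z^{-M\rho}\gamma z^{M\rho}$. Equation \eqref{eq:weier} becomes
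\begin{equation}\label{eq:tilde}
z\,\tilde\gamma^{-1}\tilde\gamma'+M\bigl(\Ad(\tilde\gamma)^{-1}\rho-\rho\bigr)=\sum_i\tilde u_if_i,\qquad\tilde u_i=z^{qN}u_i.
\end{equation}
In particular $F$ is a section of $X_0$, and its $\tilde u_i$ vanish to order $qN$ at $p$.

Let $Y$ be the space of tuples $(t,F_1,s_1,\ldots,s_r)$ with the following properties:
\begin{itemize}
\item $F_1$ is a section of $X_t$ near $F$ that is horizontal away from $p$;
\item $s_i$ is a monic polynomial of degree $N$ near $z^N$;
\item outside $\Delta$, the components $u_i$ of $F_1$ have the same divisors as those of $F$;
\item on $\Delta$, the function $\tilde u_i$ of $F_1$ is $s_i^q$ times a unit.
\end{itemize}
This is a locally closed analytic subspace of the product of the relative Douady space with $\CC^{rN}$. It contains the point $o=(0,F,z^N,\ldots,z^N)$.

\smallskip
\emph{Step 1: $Y\to S$ is smooth at $o$, of relative dimension $rN-d-D$.}
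We check the lifting criterion for an extension $A'\to A$ of local Artin algebras over $(S,0)$ with kernel of length one. Over an Artin algebra $s_i$ is a unit on $\Delta\smallsetminus p$, and it is determined by $F_1$ through Weierstrass preparation. So the conditions defining $Y$ are local on $C$, and the local lifts of an $A$-point, if they exist, form a torsor under $\Theta_N$.

Away from $p$, local lifts exist by \eqref{eq:weier}. At $p$, lift the polynomials and the units to $A'$ arbitrarily. The resulting equation \eqref{eq:weier} on the punctured disc has trivial monodromy over $A$, so its monodromy over $A'$ is an element of $\fu\otimes\ker(A'\to A)$. Changing $s_i$ by $\delta s_i$ changes $u_i$ by $\varphi_iu_i$, where $\varphi_i=q\,\delta s_i/z^N$. By \eqref{eq:lin} and Lemma \ref{lem:res} we can choose the $\delta s_i$ so that the monodromy vanishes.

Let $\gamma$ be a single valued solution lifting the given one, and let $\gamma_{(k)}$ be the part of $\Ad(\gamma)$ that lowers degrees by $k$. Then $\gamma_{(k)}'=\gamma_{(k-1)}\ad(\sum u_if_i)$, and $u_i$ has a pole of order at most $M+1$. By induction $\gamma_{(k)}$ has a pole of order at most $kM$. Thus $\tilde\gamma$ is holomorphic, and we have a local lift. The same estimate shows that every local section of $\Theta_N$ is a holomorphic deformation in $X_0$.

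The obstruction to a global lift lies in $H^1(C,\Theta_N)$, and the relative tangent space is $H^0(C,\Theta_N)$. The assertion follows from Lemma \ref{lem:van}. We shrink $Y$ so that it holds at every point.

\smallskip
\emph{Step 2: the new singular points.}
Since $H^1(C,\Theta_{N-1})=0$, the map from $H^0(C,\Theta_N)$ to $\Theta_N/\Theta_{N-1}=\CC^r$ is surjective. Up to the factor $q$ this map is the differential of $(s_1(0),\ldots,s_r(0))$. So the fibre $Y_0$ contains an arc through $o$, with parameter $\sigma$, along which $s_i(0)=b_i\sigma+O(\sigma^2)$ for distinct nonzero constants $b_i$. Along this arc $\sigma^{-1}s_i(\sigma^{1/N}w)$ tends to $w^N+b_i$. Hence for small $\sigma\neq0$ the product $s_1\cdots s_r$ has $rN$ distinct nonzero roots. This is an open condition and $Y\to S$ is open, so for every $t$ near $0$ the fibre $Y_t$ has a point $F_1$ that satisfies it.

Regard $F_1$ as a section of $E_t/B$, extended over $p$ by properness. It is an oper structure. It has the same types as $F$ outside $\Delta$, and type $q\omega_i$ at each root of $s_i$.

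To find its type at $p$, put $R=\sum\tilde u_i(0)f_i$. All coefficients of $R$ are nonzero. Evaluating \eqref{eq:tilde} at $0$ gives $\tilde\gamma(0)=\exp(-R/M)$. A computation in the principal $\PGL_2$ determined by $R$ and $\rho$ shows that $\tilde\gamma(0)B=\exp(R^+)w_0B$, where $R^+\in\fg_1$ has all its root components nonzero. Near $p$ we can therefore write $\tilde\gamma B=\beta w_0B$, with $\beta$ holomorphic and $U^+$-valued and $\beta(0)=\exp(R^+)$. In $E_t/B$ this means
\begin{equation}\label{eq:opp}
F_1=\gamma^+w_0B,\qquad\gamma^+=z^{M\rho}\beta z^{-M\rho}.
\end{equation}
The simple root coordinates of $\gamma^+$ vanish to order exactly $M$. So $F_1(p)=w_0B$, and the type at $p$ is $(M-1)\rho=(qN-2)\rho$.

Both $q\omega_i$ and $(qN-2)\rho$ lie in $Q$, so $F_1$ is even. Its size is at most $|F|+2rqN=O(g+|F|)$. If $F$ has $k$ singular points, then $F_1$ has $k_1=k+rN+1$.

\smallskip
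\emph{Step 3: flexibility.}
Let $\boldsymbol\mu$ be the list of types of $F_1$. In a neighbourhood of $F_1$ in $\Op_{\boldsymbol\mu}(E_t)$, impose the following $k+1+d$ equations: the $k$ old singular points do not move, the singular point $p$ does not move, and the value of the section at $p$ is $w_0B$.

A solution has the form $\gamma^+w_0B$ near $p$, where $\gamma^+(0)=1$ and $(\gamma^+)^{-1}(\gamma^+)'$ takes values in $\fg_1$ and vanishes to order $M-1$. The part of $\Ad(\gamma^+)$ that raises degrees by $j$ then vanishes to order at least $jM$. Hence the function $\beta$ defined by \eqref{eq:opp} is holomorphic, and it depends holomorphically on the solution. The solutions therefore inject holomorphically into $Y_t$, and
\[
\dim_{F_1}\Op_{\boldsymbol\mu}(E_t)\leq(rN-d-D)+(k+1+d)=k_1-D.\qedhere
\]
\end{proof}

\section{Even oper structures on arbitrary flat bundles}\label{sec:even}

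We prove Theorem \ref{thm:even} by induction on the rank, so throughout this section we assume it for all simple adjoint groups of rank less than $r$. A flat bundle is \emph{reducible} if it has a flat reduction to a proper parabolic subgroup.

\subsection{Reducible bundles}
\begin{lemma}\label{lem:red}
Every reducible flat $G$-bundle has an even oper structure of size $O(g)$.
\end{lemma}

\begin{proof}
Suppose that $E$ reduces to a maximal parabolic subgroup, and let $L$ be its standard Levi factor, with simple roots $\alpha_j$ for $j\neq i$. Conjugation by a central cocharacter of $L$ gives a family over $\CC$ whose fibres over $\CC^*$ are isomorphic to $E$ and whose central fibre is induced from a flat $L$-bundle $E_L$. By Proposition \ref{prop:flex} we may assume that $E$ itself is induced from $E_L$.

The quotient of $L$ by its centre is a possibly empty product of simple adjoint groups of smaller rank. By induction, $E_L$ has a horizontal reduction $F_L$ to $B\cap L$ whose components $u_j$, $j\neq i$, are nonzero and have $O(g)$ zeros in total. Moreover, for each $x\neq y$ there is an element $\beta_x$ of the coroot lattice of $L$ with $\ord_xu_j=\langle\alpha_j,\beta_x\rangle$ for all $j\neq i$. We must supply the missing component $u_i$.

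Let $\mathfrak n_k$ be the sum of the root spaces in which $\alpha_i$ has coefficient $-k$, for $k\geq1$, and let $\mathcal N_k$ be the flat vector bundle associated with $\mathfrak n_k$ and $E_L$. The line $\fg_{-\alpha_i}\subseteq\mathfrak n_1$ is stable under $B\cap L$, so $F_L$ defines a line subbundle $L_i\subseteq\mathcal N_1$. The root $\alpha_i$ is a rational combination of the other simple roots and of a character of $L$, and a flat line bundle has degree zero. Hence $\deg L_i=O(g)$.

Let $Z=\sum_{x\neq y}m_xx$, where $0\leq m_x<q$ and $m_x\equiv\langle\alpha_i,\beta_x\rangle\pmod q$. This divisor has degree $O(g)$. Choose $N=O(g)$ and a line bundle $\mathcal M$ with
\[
\mathcal M^q\cong K\otimes L_i(Ny-Z),\qquad h^0(\mathcal M)>2g\dim G.
\]
For $s\in H^0(\mathcal M)$ we regard $\theta=s^q$ as an $\mathcal N_1$-valued form on $C\smallsetminus y$. We look for algebraic sections $\xi_k$ of $\mathcal N_k$ on $C\smallsetminus y$ such that $\gamma=\exp(\sum\xi_k)$ satisfies $\gamma^{-1}\nabla\gamma=\theta$. In degree $k$ this equation reads
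\[
\nabla\xi_k=P_k(\theta,\xi_1,\ldots,\xi_{k-1}),
\]
where $P_k$ is a Lie polynomial, homogeneous of degree $k$ when $\theta$ has degree $1$ and $\xi_j$ has degree $j$.

The cokernel of $\nabla$ on global sections is $H^1_{\mathrm{dR}}(C\smallsetminus y,\mathcal N_k)$, which has dimension at most $2g\dim\mathfrak n_k$. Choose a linear projection onto the image of $\nabla$ and a linear right inverse of $\nabla$ on that image, and use them to define the $\xi_k$ recursively. The $\xi_k$ solve our equation when the cohomology classes of all the $P_k$ vanish. These are at most $2g\dim G$ homogeneous polynomial equations of positive degree in $s$, so they have a solution $s\neq0$.

On $C\smallsetminus y$ the section $F=\gamma F_L$ of $E/B$ is horizontal, with components $u_j$ for $j\neq i$ and $u_i=\theta$. It extends over $y$ by properness, so it is an oper structure. Its type at $x\neq y$ is congruent to $\beta_x$ modulo $q\Lambda$, and hence lies in $Q$.

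Finally, the connection is regular at $y$ and $\theta$ has a pole of order at most $N$. So $\xi_k$ has a pole of order at most $kN$, and $\gamma^{\pm1}$ have poles of order $O(g)$. The degrees of the line bundles attached to $F$ and to $F_L$ therefore differ by $O(g)$. Now \eqref{eq:plucker} gives $|F|=O(g)$.
\end{proof}

\subsection{Irreducible bundles}
\begin{lemma}\label{lem:typeA}
Every irreducible flat $\PGL_m$-bundle has an even oper structure of size $O(g)$.
\end{lemma}

\begin{proof}
Lift the bundle to a vector bundle $\mathcal E$ with $0\leq\deg\mathcal E<m$, carrying a connection with at most a simple pole at $y$. For $\sigma\in H^0(\mathcal E(Ny))$, the Wronskian $W(\sigma)=\sigma\wedge\nabla\sigma\wedge\cdots\wedge\nabla^{m-1}\sigma$ is a section of
\[
\det\mathcal E\otimes K^{m(m-1)/2}(N'y),\qquad N'=mN+O(1).
\]
Choose $N'$ so that this line bundle is an $m$-th power $\mathcal M^m$, and consider the equation $W(\sigma)=s^m$ with $s\in H^0(\mathcal M)$. It consists of $mN+O(g)$ homogeneous equations in at least $(m+1)N-O(g)$ unknowns. For a suitable $N=O(g)$ it has a nonzero solution, and then necessarily $\sigma\neq0$.

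By irreducibility the derivatives of $\sigma$ span $\mathcal E$ generically, so the osculating flag of $\sigma$ is an oper structure, of size $O(g)$. Let $a_1<\cdots<a_m$ be the vanishing sequence of $\sigma$ in a flat frame at $x\neq y$. Then $\ord_xu_i=a_{i+1}-a_i-1$. Up to sign, the class of the type in $\Lambda/Q=\ZZ/m$ is $\sum_i(a_i-i+1)=\ord_xW(\sigma)$, which is divisible by $m$.
\end{proof}

\begin{lemma}\label{lem:irr}
If $G$ is not of type $A$, every irreducible flat $G$-bundle $E$ has an even oper structure of size $O(g)$.
\end{lemma}

\begin{proof}
We first find a reducible flat bundle of topological type $\tau(E)$. Every nonzero class in $\Lambda/Q$ is represented by a minuscule coweight, that is, by a minuscule weight of $\check G$. Outside type $A$, each minuscule weight has an integer coordinate in the basis of simple roots of $\check G$. In Bourbaki's numbering, one can take the first coordinate for the standard representations in types $C$ and $D$, the second for the spin representations, and the fourth in types $E_6$ and $E_7$. So every class in $\Lambda/Q$ has a representative in the rational span of $r-1$ simple coroots. Such a class comes from $\pi_1([L,L])$ for a proper Levi subgroup $L$. Theorem \ref{thm:locsys}, applied to $[L,L]$, gives the required reducible bundle.

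Apply Lemma \ref{lem:red} to this bundle, and then Proposition \ref{prop:flex} to a chart of the moduli stack around it. We obtain a bound $s=O(g)$ and a nonempty classically open set of flat bundles of type $\tau(E)$, each with an even oper structure of size at most $s$. Only finitely many lists of types have size at most $s$, so this property is constructible. By Theorem \ref{thm:locsys} it holds on a dense Zariski open subset of the component containing $E$. Hence there is a family of flat bundles over a discrete valuation ring $R$, with special fibre $E$, whose generic fibre has an even oper structure $F$ of size at most $s$.

The section $F$ extends over the regular surface $C_R$ outside finitely many closed points. Its restriction to the special fibre extends to a horizontal section $F_0$ of $E/B$. If some component $u_i$ of $F_0$ vanished identically, the induced reduction to the $i$-th maximal parabolic subgroup would be flat. Since $E$ is irreducible, $F_0$ is an oper structure.

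We compare the types of $F$ and $F_0$ by means of the defect in Drinfeld's compactification \cite[\S1]{BG02}. Near a point $x$ of the special fibre, trivialize the $G$-bundle. Represent $F$ by Pl\"ucker vectors $\sigma_1,\ldots,\sigma_r$ in the fundamental representations of the simply connected cover, each vanishing at most at $x$. Let $b_j\geq0$ be the order of vanishing at $x$ of the restriction of $\sigma_j$ to the special fibre, and put $\beta_x=\sum b_j\alpha_j^\vee\in Q$.

The line bundle $L_i$ extends to $C_R$. Near $x$, its restriction to the special fibre is the line bundle $L_i$ of $F_0$ twisted by $\langle\alpha_i,\beta_x\rangle x$. The divisor of $u_i$ on $C_R$ does not contain the special fibre. Thus the type of $F_0$ at $x$ is the sum of the types at the singular points specializing to $x$, minus $\beta_x$. In particular $F_0$ is even.

Let $\hgt$ be the sum of the coordinates in the basis of simple coroots. The sum of $\hgt(\lambda_x)$ over all points is no larger for $F_0$ than for $F$. On dominant coweights, $\hgt$ and $|\cdot|$ bound each other up to constants, so $|F_0|=O(g)$.
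\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Lemmas \ref{lem:red}, \ref{lem:typeA} and \ref{lem:irr} give an even oper structure of size $O(g)$ on every flat $G$-bundle. In rank one they do not use the induction hypothesis. Proposition \ref{prop:flex}, with $S$ a point, then gives a flexible one.
\end{proof}

\section{Splitting of singular points}\label{sec:split}

When a singular point splits, the new types need not add up to the old one. The difference is accounted for by a rational curve that bubbles off in the limit.

\begin{example}
For $G=\PGL_2$ we have $V_2\subset V_2\otimes V_2$. Correspondingly, the function $z^3/3-2\varepsilon^2z-\varepsilon^4/z$ has derivative $(z^2-\varepsilon^2)^2/z^2$. It has two ramification points of index $3$ near the origin, and it tends to $z^3/3$ away from the origin as $\varepsilon\to0$.
\end{example}

\subsection{The local degeneration}
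Fix nonzero dominant coweights $\lambda_1,\ldots,\lambda_l$ and $\mu$ such that $V_\mu$ occurs in $\bigotimes V_{\lambda_a}$. Fix distinct $w_1,\ldots,w_l\in\CC$ and put $\pi_\varepsilon(z)=\prod_a(z-\varepsilon w_a)$. Choose $m$ so large that the equations of Theorem \ref{thm:local} for $\mu$ and for the $\lambda_a$ involve only coefficients $v_{j,s}$ with $s<m$.

Let $\mathcal A$ be the affine space of tuples $(\varepsilon,A_1,\ldots,A_r)$, where $A_j$ is a polynomial of degree less than $l(d_j+1+m)$. Such a tuple defines a canonical form on $\CC$ by
\[
v_j=A_j/\pi_\varepsilon^{d_j+1}.
\]
We have $\dim\mathcal A=1+l(r+d)+rlm$. Let $\cZ\subseteq\mathcal A$ be the closure of the locus where $\varepsilon\neq0$ and $v$ has an apparent singularity of type $\lambda_a$ at $\varepsilon w_a$ for each $a$. By Theorem \ref{thm:local}, every component of $\cZ$ has codimension at most $l(r+d)$. Let $\cZ_0=\cZ\cap\{\varepsilon=0\}$, and let $\mathcal S_\mu\subseteq\mathcal A$ be the locus where $\varepsilon=0$ and $v$ has an apparent singularity of type $\mu$ at $0$.

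\begin{lemma}\label{lem:localsplit}
The set $\mathcal S_\mu$ is an open and closed subset of $\cZ_0$.
\end{lemma}

\begin{proof}
We first show that every point of $\cZ_0$ has an apparent singularity of some type at $0$. Consider a frame $\Phi$ of \eqref{eq:can}, written as a matrix in the adjoint representation. Near an apparent singularity $x$ of type $\lambda$ it is meromorphic. After a gauge transformation by a power of $(z-x)^\rho$, the system has a simple pole whose residue depends only on $\lambda$. So the pole order of $\Phi$ is bounded in terms of $\lambda$. Hence there is an integer $k$ such that $\pi_\varepsilon^k\Phi$ is entire for all points of $\cZ$ with $\varepsilon\neq0$.

Normalize by $\Phi(1)=1$ and approach a point of $\cZ_0$. The frames converge uniformly on the unit circle. By the maximum principle, the limiting frame is single valued and meromorphic at $0$. So $\Phi B$ extends holomorphically over $0$, and the singularity is apparent. Its type is determined by the coefficients $v_{j,-d_j-1}$, which are continuous functions with values in a discrete set. The type is therefore locally constant on $\cZ_0$.

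It remains to prove that $\mathcal S_\mu\subseteq\cZ_0$. By Theorem \ref{thm:gaudin} there is a canonical form $v^1$ on $\PP^1$ with types $\lambda_a$ at $w_a$ and $\mu^*$ at $\infty$. The same theorem, applied to $V_\mu\otimes V_{\mu^*}$, gives a canonical form with type $\mu$ at $0$ and $\mu^*$ at $\infty$. By the bound on pole orders, the latter can only be $v^0_j=\kappa_j(\mu)z^{-d_j-1}$. Thus $v^1$ and $v^0$ have the same leading terms at $\infty$, and
\[
\varepsilon^{-d_j-1}v^1_j(z/\varepsilon)\longrightarrow v^0_j(z)\qquad\text{as }\varepsilon\to0.
\]
This shows that $v^0\in\cZ_0\cap\mathcal S_\mu$. An irreducible component of $\cZ_0$ through $v^0$ has dimension at least $rlm$, and it lies in $\mathcal S_\mu$ because the type is locally constant.

On the other hand, a point of $\mathcal S_\mu$ has $rlm$ coefficients $v_{j,s}$ with $s\geq0$, and by Theorem \ref{thm:local} they determine it up to finitely many choices. So $\dim\mathcal S_\mu\leq rlm$. Moreover, $\mathcal S_\mu$ consists of the truncations below order $lm$ of the canonical forms of the germs \eqref{eq:weier} with $u_i=z^{\langle\alpha_i,\mu\rangle}\exp(\varphi_i)$ and $\varphi_i$ holomorphic. These truncations depend polynomially on finitely many Taylor coefficients of the $\varphi_i$. Hence $\mathcal S_\mu$ is irreducible, and it equals the component of $\cZ_0$ found above.
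\end{proof}

\subsection{Splitting with fixed monodromy}
\begin{proof}[Proof of Theorem \ref{thm:split}]
Choose disjoint discs around the $k$ singular points of $F$, with projective coordinates $z_b$ centred at these points. For each $b$ let $\cZ^b\subseteq\mathcal A^b$ be the spaces constructed above from $\mu_b$, the coweights $(\lambda_a)_{a\in I_b}$ and distinct numbers $(w_a)_{a\in I_b}$. For small $(t_1,\ldots,t_k,\varepsilon)\in\CC^{k+1}$ and $a\in I_b$, let $x_a$ be the point $z_b=t_b+\varepsilon w_a$.

Since $g\geq2$, the spaces
\[
\bigoplus_jH^0\Bigl(C,K^{d_j+1}\bigl((d_j+1)\textstyle\sum_ax_a\bigr)\Bigr)
\]
form a vector bundle of rank $D+n(r+d)$ over the space of these parameters. Let $\mathcal V$ be its total space. Given a point of $\mathcal V$, use the coordinate $z=z_b-t_b$ on the $b$-th disc and take the remainder of $\pi_\varepsilon^{d_j+1}v_j$ on division by $\pi_\varepsilon^{d_j+1+m}$. This defines a holomorphic map $\mathcal V\to\mathcal A^b$. It changes $v_j$ by a holomorphic multiple of $\pi_\varepsilon^m$, which does not affect the conditions of Theorem \ref{thm:local} for $\mu_b$ or the $\lambda_a$.

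Let $\mathcal W\subseteq\mathcal V$ be the preimage of $\prod_b\cZ^b$. Since $\mathcal V$ and $\prod_b\mathcal A^b$ are smooth, $\mathcal W$ has codimension at most $n(r+d)$ at each of its points. Its dimension is therefore everywhere at least $D+k+1$. Points of $\mathcal W$ with $\varepsilon\neq0$ have apparent singularities of types $\lambda_a$ at the distinct points $x_a$. By Lemma \ref{lem:localsplit}, the canonical form $v_F$ of $F$ lies in $\mathcal W$, and all nearby points of $\mathcal W$ with $\varepsilon=0$ have apparent singularities of types $\mu_b$. We shrink $\mathcal W$ to a neighbourhood of $v_F$ where this holds.

Every point of $\mathcal W$ now defines a flat bundle on $C$ with an oper structure. Fix a base point outside the discs. Taking the monodromy in the canonical frame at the base point and conjugating it by an element of $G$ gives a holomorphic map
\[
\mathcal W\times G\longrightarrow\Hom(\pi_1(C),G).
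\]
Let $\mathcal H$ be its fibre through $(v_F,1)$. A point of $\mathcal H$ is a point of $\mathcal W$ together with an isomorphism between its flat bundle and $E$. By Theorem \ref{thm:locsys},
\begin{equation}\label{eq:lower}
\dim_{(v_F,1)}\mathcal H\geq(D+k+1+\dim G)-(2D+\dim G)=k-D+1.
\end{equation}

Let $\mathcal H_0=\mathcal H\cap\{\varepsilon=0\}$. Each point of $\mathcal H_0$ is an element of $\Op_{\boldsymbol\mu}(E)$, and passing to the canonical form is an injective holomorphic map from a neighbourhood of $F$ in $\Op_{\boldsymbol\mu}(E)$ to $\mathcal H_0$. We check that its image is a neighbourhood of $(v_F,1)$. If points of $\mathcal H_0$ tend to $(v_F,1)$, the corresponding sections of $E/B$ tend to $F$ locally uniformly away from the singular points of $F$. Any limit of their graphs, as cycles, is thus the graph of $F$ plus an effective vertical cycle. By \eqref{eq:plucker} all these sections have the same degree as $F$, so the vertical cycle is zero and the sections tend to $F$.

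Since $F$ is flexible, it follows that $\mathcal H_0$ has dimension at most $k-D$ at $(v_F,1)$. By \eqref{eq:lower}, $\mathcal H$ contains a point with $\varepsilon\neq0$. This point is an element of $\Op_{\boldsymbol\lambda}(E)$.
\end{proof}

\section{Tensor invariants and prescribed ramification}

To apply Theorem \ref{thm:split} we need a criterion for the existence of invariants that is uniform in the highest weights. We use the following form of the pigeonhole principle: among any $q$ elements of $\Lambda$, some nonempty subcollection has its sum in $Q$. We call a nonempty collection of at most $q$ coweights with sum in $Q$ a \emph{block}. Any finite list of coweights is thus a disjoint union of blocks and of fewer than $q$ further elements.

\begin{lemma}\label{lem:tensor}
There is a constant $c_2$, depending only on $G$, with the following property. If $\nu_1,\ldots,\nu_l$ are nonzero dominant coweights with $\sum\nu_a\in Q$ and $\sum|\nu_a|\geq c_2\max|\nu_a|$, then $\bigotimes V_{\nu_a}$ has a nonzero invariant vector.
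\end{lemma}

\begin{proof}
Let $\mathcal F$ be the finite set of nonzero dominant coweights $\nu$ with $\langle\alpha_i,\nu\rangle<2q$ for all $i$. We first find a constant $c_0$ such that any tensor product of at least $c_0$ representations $V_\nu$ with $\nu\in\mathcal F$ has an invariant, provided that the sum of the highest weights lies in $Q$.

Let $e$ be a common multiple of the dimensions of these representations. Then $V_\nu^{\otimes e}$ contains a power of the determinant, which is an invariant. It is also a faithful representation of the adjoint group of $\check G$. So any given irreducible representation of that group occurs in $V_\nu^{\otimes ej}$ for all large $j$. Write the given product as $R\otimes\bigotimes_{\nu\in\mathcal F}V_\nu^{\otimes ej_\nu}$, where each $V_\nu$ occurs fewer than $e$ times in $R$. There are finitely many possibilities for $R$, and the centre of $\check G$ acts trivially on it. If the number of factors is large, then some $j_\nu$ is large, and $R\otimes V_\nu^{\otimes ej_\nu}$ has an invariant. The remaining factors have invariants as well. This gives $c_0$.

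Now let $m=\max|\nu_a|$. Write each $\nu_a$ as a sum of at most $m$ \emph{pieces} of the form $q\omega_i$ and a dominant \emph{remainder} whose coordinates are less than $q$. The remainders have sum in $Q$, so the nonzero ones can be partitioned into blocks. Each piece and each block has total size at most $rq^2$. Hence there are at least $c_2m/(rq^2)$ pieces and blocks altogether.

List the pieces in order of the index $a$ and deal them cyclically into $m$ groups. Deal the blocks cyclically into the same groups. For each $a$, a group receives at most one piece of $\nu_a$, and possibly its remainder. Each group therefore defines an $l$-tuple of elements of $\mathcal F\cup\{0\}$ with sum in $Q$, and these $m$ tuples add up to $(\nu_1,\ldots,\nu_l)$. Each tuple has at least $c_2/(2rq^2)-1$ nonzero entries. If $c_2=2rq^2(c_0+1)$, the tensor product attached to each tuple has an invariant.

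By the Borel--Weil theorem, these invariants are nonzero invariant sections of line bundles on the $l$-th power of the flag variety of $\check G$. Their product is a nonzero invariant in $\bigotimes V_{\nu_a}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The congruence is necessary by \eqref{eq:plucker}. For the converse, take $c=c_1(c_2+q)+q$ and put $m=\max|\lambda_a|$. By Theorem \ref{thm:even}, $E$ has a flexible even oper structure with singular points of types $\mu_1,\ldots,\mu_k$, where $k\leq\sum|\mu_b|\leq c_1g$. Flexibility forces $k\geq D\geq1$. Number the points so that $\mu_b\in Q$ for $b\geq2$.

Partition the $\lambda_a$ into blocks and fewer than $q$ further elements. Each block has total size at most $qm$. By \eqref{eq:spread}, the blocks together have size at least
\[
cgm-qm\;\geq\;c_1(c_2+q)gm\;\geq\;\sum_{b=1}^k\bigl(c_2m|\mu_b|+qm\bigr).
\]
We can therefore choose disjoint unions of blocks $I_1,\ldots,I_k$ with $\sum_{a\in I_b}|\lambda_a|\geq c_2m|\mu_b|$ for every $b$. Add all unused indices to $I_1$.

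For $b\geq2$, both $\sum_{a\in I_b}\lambda_a$ and $\mu_b$ lie in $Q$. Since $\sum_a\lambda_a$ and $\sum_b\mu_b$ both represent $\tau(E)$, we have $\sum_{a\in I_b}\lambda_a\equiv\mu_b$ modulo $Q$ for every $b$, including $b=1$. Lemma \ref{lem:tensor} now applies to the list consisting of $\mu_b^*$ and the $\lambda_a$ with $a\in I_b$. It shows that $V_{\mu_b}$ occurs in $\bigotimes_{a\in I_b}V_{\lambda_a}$. By Theorem \ref{thm:split}, $\Op_{\boldsymbol\lambda}(E)$ is nonempty.
\end{proof}

Corollary \ref{cor:equal} is the case in which $E$ is trivial and all the $\lambda_a$ are equal.

\begin{thebibliography}{KMM92}

\bibitem[Ari16]{Ari16}
D.~Arinkin. Irreducible connections admit generic oper structures. arXiv:1602.08989, 2016.

\bibitem[AP05]{AP05}
M.~Artebani and G.~P. Pirola. Algebraic functions with even monodromy. \emph{Proc. Amer. Math. Soc.}, 133:331--341, 2005.

\bibitem[BD]{BD}
A.~Beilinson and V.~Drinfeld. Quantization of Hitchin's integrable system and Hecke eigensheaves. Preprint.

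\bibitem[BD05]{BD05}
A.~Beilinson and V.~Drinfeld. Opers. arXiv:math/0501398, 2005.

\bibitem[BKS18]{BKS18}
D.~Beraldo, D.~Kazhdan, and T.~M. Schlank. Contractibility of the space of generic opers for classical groups. Preprint, 2018.

\bibitem[BG02]{BG02}
A.~Braverman and D.~Gaitsgory. Geometric Eisenstein series. \emph{Invent. Math.}, 150:287--384, 2002.

\bibitem[Cal67]{Cal67}
E.~Calabi. Minimal immersions of surfaces in Euclidean spheres. \emph{J. Differential Geom.}, 1:111--125, 1967.

\bibitem[DDX26]{DDX26}
P.~Dimakis, D.~Dinh, and S.~Xu. Lagrangian correspondences for moduli spaces of Higgs bundles and holomorphic connections. arXiv:2604.14127, 2026.

\bibitem[DFT26]{DFT26}
D.~Dinh, T.~Figiel, and J.~Teschner. Stratification of opers with apparent singularities and isomonodromic bubbling. arXiv:2610.22326, 2026.

\bibitem[DS85]{DS85}
V.~Drinfeld and V.~Sokolov. Lie algebras and equations of Korteweg--de Vries type. \emph{J. Soviet Math.}, 30:1975--2036, 1985.

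\bibitem[EH86]{EH86}
D.~Eisenbud and J.~Harris. Limit linear series: basic theory. \emph{Invent. Math.}, 85:337--371, 1986.

\bibitem[FFR94]{FFR94}
B.~Feigin, E.~Frenkel, and N.~Reshetikhin. Gaudin model, Bethe ansatz and critical level. \emph{Comm. Math. Phys.}, 166:27--62, 1994.

\bibitem[FFR10]{FFR10}
B.~Feigin, E.~Frenkel, and L.~Rybnikov. Opers with irregular singularity and spectra of the shift of argument subalgebra. \emph{Duke Math. J.}, 155:337--363, 2010. Numbering as in arXiv:0712.1183.

\bibitem[Fre05]{Fre05}
E.~Frenkel. Gaudin model and opers. In \emph{Infinite dimensional algebras and quantum integrable systems}, Progr. Math. 237, pages 1--58. Birkh\"auser, 2005.

\bibitem[FG06]{FG06}
E.~Frenkel and D.~Gaitsgory. Local geometric Langlands correspondence and affine Kac--Moody algebras. In \emph{Algebraic geometry and number theory}, Progr. Math. 253, pages 69--260. Birkh\"auser, 2006.

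\bibitem[GKM00]{GKM00}
D.~Gallo, M.~Kapovich, and A.~Marden. The monodromy groups of Schwarzian equations on closed Riemann surfaces. \emph{Ann. of Math.}, 151:625--704, 2000.

\bibitem[Giv89]{Giv89}
A.~Givental. Pl\"ucker formulae and Cartan matrices. \emph{Russian Math. Surveys}, 44(3), 1989.

\bibitem[GHS03]{GHS03}
T.~Graber, J.~Harris, and J.~Starr. Families of rationally connected varieties. \emph{J. Amer. Math. Soc.}, 16:57--67, 2003.

\bibitem[KMM92]{KMM92}
J.~Koll\'ar, Y.~Miyaoka, and S.~Mori. Rationally connected varieties. \emph{J. Algebraic Geom.}, 1:429--448, 1992.

\bibitem[LF21]{LF21}
T.~Le Fils. Holonomy of complex projective structures on surfaces with prescribed branch data. arXiv:2103.11451, 2021.

\bibitem[MV04]{MV04}
K.~Magaard and H.~V\"olklein. The monodromy group of a function on a general curve. \emph{Israel J. Math.}, 141:355--368, 2004.

\bibitem[Pos91]{Pos91}
L.~Positselskii. Local Pl\"ucker formulas for a semisimple Lie group. \emph{Funct. Anal. Appl.}, 25(4), 1991.

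\bibitem[Ryb20]{Ryb20}
L.~Rybnikov. A proof of the Gaudin Bethe ansatz conjecture. \emph{Int. Math. Res. Not.}, 2020(22):8766--8785, 2020.

\end{thebibliography}

\end{document}
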